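\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ty}{\mathcal{T}}
\newcommand{\ot}{\mathtt{o}}
\newcommand{\br}{\mathtt{br}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\nt}[1]{\mathit{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}

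\title{Complexity of Model Checking Recursion Schemes\\ for Automata of Bounded Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi and Ong showed that model checking order-$n$ recursion schemes is $(n-1)$-EXPTIME complete for disjunctive alternating parity tree automata (APT), and $n$-EXPTIME complete for APT with a single priority. We determine the complexity for every class of APT given by a fixed sequence of disjunctive and conjunctive layers. For $n\ge2$ there are three cases. With at most one alternation the problem is still $(n-1)$-EXPTIME complete. With more alternations it is $(n-1)$-EXPSPACE complete or $n$-EXPTIME complete, according to the acceptance conditions of the outer layers; a fixed automaton with three states and one priority attains the latter bound. As applications, we show that EF model checking of order-$n$ pushdown systems is $n$-EXPTIME complete for $n\ge2$, and that finiteness of the tree generated by an order-$n$ scheme is $(n-1)$-EXPTIME complete.
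\end{abstract}

\section{Introduction}

A higher-order recursion scheme is a simply-typed grammar that generates a possibly infinite tree. Ong~\cite{Ong06} proved that it is $n$-EXPTIME complete to decide whether an alternating parity tree automaton (APT) accepts the tree of an order-$n$ scheme. Motivated by the verification of functional programs, Kobayashi and Ong~\cite{KO11} asked which restrictions on the automaton lower this cost. They found that a trivial acceptance condition saves nothing, whereas forbidding conjunction saves one exponential. The second result was later placed in a general theory of linear types by Clairambault, Grellois and Murawski~\cite{CGM18}.

A disjunctive APT inspects a single path. It therefore cannot say that a program can still terminate from every reachable state, a property of the form $\AG\,\EF$. Such properties alternate between universal and existential choices, but only a bounded number of times, and one may hope that they are cheaper than the full modal $\mu$-calculus. There is some evidence for this. At order $1$, the logic EF is PSPACE complete~\cite{Wal00}. At order $n$, Hague and To~\cite{HT10} proved an $(n-1)$-EXPSPACE lower bound for EF, without a matching upper bound. Bruse~\cite{Bru25} proved $(n-1)$-EXPSPACE completeness for automata of bounded alternation, provided that the scheme is tail-recursive.

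This paper settles the effect of bounded alternation on arbitrary schemes. We consider APT whose states are arranged in a sequence of layers, each disjunctive or conjunctive. For $n\ge2$ we prove the following.
\begin{enumerate}
\item[(i)] One alternation is free. The $(n-1)$-EXPTIME upper bound of~\cite{KO11} extends to APT with a disjunctive and a conjunctive layer, in either order and with arbitrary priorities.
\item[(ii)] This is optimal. The problem is $n$-EXPTIME hard for a fixed trivial APT with three states and two alternations, and for the fixed formula $\EF(\ta\land\AG(\tb\to\EF\,\tc))$. This strengthens the lower bound of~\cite{KO11} and closes the gap for EF.
\item[(iii)] Every sequence of layers, each having a least fixpoint, greatest fixpoint or parity condition, gives a problem that is complete for $(n-1)$-EXPTIME, $(n-1)$-EXPSPACE or $n$-EXPTIME. The case can be read off the sequence (Theorem~\ref{th:main}, which also treats $n=1$).
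\item[(iv)] Every non-trivial property of the generated tree is $(n-1)$-EXPTIME hard. This supplies the lower bound for finiteness that was left open in~\cite{KO11}.
\end{enumerate}

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:layer} defines layered APT, states the classification and presents the game behind the upper bounds. Sections~\ref{sec:two} and~\ref{sec:three} treat two layers and more than two layers. Section~\ref{sec:app} gives the applications, Section~\ref{sec:rel} discusses related work, and Section~\ref{sec:conc} concludes. Order $1$ is dealt with in the appendix.

\section{Preliminaries}\label{sec:pre}

Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. The classes $j$-EXPTIME and $j$-EXPSPACE are defined by the bounds $\exp_j(\poly)$. Hardness refers to polynomial-time reductions, or to logarithmic-space reductions in the case of P.

\subsubsection*{Higher-Order Recursion Schemes}

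A \emph{type} has the form $\kappa_1\to\cdots\to\kappa_k\to\ot$ with $k\ge0$. Its \emph{arity} is $k$. Its \emph{order} is $0$ if $k=0$, and otherwise one more than the largest order of a $\kappa_i$. A terminal of arity $k$ has type $\ot^k\to\ot$. A \emph{recursion scheme} $\G$ has finitely many typed non-terminals, among them a start symbol $S$ of type $\ot$, and one rule $F\,x_1\cdots x_k\to t_F$ for each non-terminal $F$. The body $t_F$ is an applicative term of type $\ot$ over terminals, non-terminals and the $x_i$. The scheme is of \emph{order $n$} if its non-terminals have order at most $n$.

Exhaustive rewriting of a closed term of type $\ot$ generates a tree, with a leaf $\bot$ wherever head reduction diverges. The \emph{value tree} $\sem\G$ is the tree generated by $S$. As in~\cite{Ong06,KO11}, we consider schemes whose value tree contains no $\bot$.

A scheme is \emph{safe} if in all its types the arguments are listed in non-increasing order, and every argument of order $j$ in a rule body contains only variables of order at least $j$. Safe order-$n$ schemes and deterministic order-$n$ pushdown automata (PDA) generate the same trees, and both translations of Knapik et al.~\cite{KNU02} run in polynomial time. Our upper bounds do not assume safety.

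\subsubsection*{Alternating Parity Tree Automata}

An APT is a tuple $\A=(\Sigma,Q,\delta,q_I,\Omega)$. For a state $q$ and a terminal $f\in\Sigma$ of arity $k$, the transition $\delta(q,f)$ is a positive Boolean formula over the \emph{atoms} $\{1,\dots,k\}\times Q$, possibly using the constants $\mathsf t$ and $\mathsf f$. The map $\Omega$ gives each state a priority in $\mathbb N$, and we put $P=\{0\}\cup\Omega(Q)$. A run-tree is accepting if on each infinite path the largest priority seen infinitely often is even. An APT is \emph{trivial} if it has a single, even priority. The \emph{dual} of $\A$ exchanges $\land$ with $\lor$ and $\mathsf t$ with $\mathsf f$, and adds one to the priorities. It accepts exactly the trees that $\A$ rejects.

It is convenient to display the rewriting of $\G$ inside run-trees. There are two kinds of \emph{steps} between pairs of a closed term of type $\ot$ and a state:
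\[
\begin{array}{ll}
(F\,u_1\cdots u_k,\,q)\longrightarrow(t_F[\bar u/\bar x],\,q)&\text{of priority }0,\\[2pt]
(f\,u_1\cdots u_k,\,q)\longrightarrow(u_i,\,p)&\text{of priority }\Omega(p),\text{ if $(i,p)$ occurs in }\delta(q,f).
\end{array}
\]
A \emph{certificate} is a tree of steps with root $(S,q_I)$; we write $(t_v,q_v)$ for the label of a node $v$. If the head of $t_v$ is a non-terminal, $v$ is a \emph{call node} and has its unique successor as a child. If the head is a terminal $f$, the children of $v$ correspond to a set $X_v$ of atoms.
\begin{itemize}
\item In a certificate \emph{for Eve}, $X_v$ is a minimal set satisfying $\delta(q_v,f)$, and the largest priority recurring on any infinite path is even.
\item In a certificate \emph{for Adam}, $X_v$ is a minimal set meeting every set that satisfies $\delta(q_v,f)$, and the largest priority recurring on any infinite path is odd.
\end{itemize}
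Since $\sem\G$ has no $\bot$, certificates correspond to accepting run-trees of $\A$ and of its dual. So Eve has a certificate if $\A$ accepts $\sem\G$, and Adam has one otherwise.

Throughout, $n$ is fixed and $N$ is the size of the input $(\G,\A)$, types included. Thus $N$ bounds $|Q|$, $|P|$ and all arities.

\section{Layered APT}\label{sec:layer}

A formula is \emph{disjunctive} if it is $\mathsf t$ or a possibly empty disjunction of atoms. It is \emph{conjunctive} if it is $\mathsf f$ or a possibly empty conjunction of atoms.

\begin{defi}
A \emph{prefix} is a non-empty word $\xi=\xi_1\cdots\xi_d$ over the letters $\exists,\exists^\mu,\exists^\nu,\forall,\forall^\mu,\forall^\nu$. An APT \emph{of prefix $\xi$} comes with a partition of its states into possibly empty \emph{layers} $Q_1,\dots,Q_d$ such that, for $q\in Q_i$:
\begin{enumerate}
\item[(i)] $\delta(q,f)$ mentions only states of $Q_i\cup\dots\cup Q_d$;
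\item[(ii)] $\delta(q,f)$ is disjunctive if $\xi_i$ is existential, and conjunctive if $\xi_i$ is universal;
\item[(iii)] $\Omega(q)$ is odd if $\xi_i$ carries $\mu$, and even if it carries $\nu$.
\end{enumerate}
Eve \emph{owns} the existential layers and Adam the universal ones. A \emph{block} of $\xi$ is a maximal factor whose letters have the same quantifier. The letters $\exists^\nu$ and $\forall^\mu$, and their layers, are called \emph{tame}.
\end{defi}

A path that stays forever in a tame layer is won by the owner of the layer. In a certificate, a node in a layer owned by the holder of the certificate has at most one child. At a terminal node in any other layer, $X_v$ is the set of all atoms of the transition.

\begin{exa}
The disjunctive APT of~\cite{KO11} are those of prefix $\exists$. The formula $\AG(\tb\to\EF\,\tc)$ is expressed, after adding a dummy root to the tree, by an APT of prefix $\forall^\nu\exists^\mu$. Its universal state sends to every child both itself and an existential state that checks $\tb\to\EF\,\tc$.
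\end{exa}

Let $\mathrm{MC}_n(\xi)$ be the problem of deciding whether a given APT of prefix $\xi$ accepts the value tree of a given order-$n$ scheme.

\begin{thm}\label{th:main}
Let $\xi$ be a prefix with $b$ blocks. For $n\ge2$, the problem $\mathrm{MC}_n(\xi)$ is
\begin{enumerate}
\item[(i)] $(n-1)$-EXPTIME complete if $b\le2$;
\item[(ii)] $(n-1)$-EXPSPACE complete if $b\ge3$ and all letters outside the last two blocks are tame;
\item[(iii)] $n$-EXPTIME complete otherwise.
\end{enumerate}
The problem $\mathrm{MC}_1(\xi)$ is
\begin{enumerate}
\item[(iv)] P complete if $b=1$;
\item[(v)] $\Sigma^p_{b-1}$ or $\Pi^p_{b-1}$ complete, as $\xi_1$ is existential or universal, if $b\ge2$ and all letters outside the last block are tame;
\item[(vi)] PSPACE complete otherwise.
\end{enumerate}
Each lower bound holds for a fixed APT and safe schemes. For $n\ge2$, each also holds for a fixed scheme.
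\end{thm}

Three observations shorten the proof. Dualization exchanges $\exists$ with $\forall$ and $\mu$ with $\nu$, preserves tameness and complements the problem. The layers of a block can be merged into one layer, which is tame if they all are. Finally, a lower bound for a subsequence of $\xi$ applies to $\xi$.

\subsection{The Typing Game}

The upper bounds use a version of the game of Kobayashi and Ong~\cite{KO09}. We need to know how its winning strategies are obtained, so we give a full correctness proof, along the lines of~\cite{KO09,SW14}. In this subsection $\A$ is an arbitrary APT.

The \emph{atomic types} over a type are given by
\[
\Ty(\kappa_1\to\cdots\to\kappa_k\to\ot)=\{(R_1,\dots,R_k,q)\mid R_i\subseteq\Ty(\kappa_i)\times P,\ q\in Q\}.
\]
In particular $\Ty(\ot)=Q$. A \emph{position} is a tuple $(\Gamma,m,t,\theta)$. Here $t$ is a rule body or an argument occurring in one, $\Gamma$ maps each parameter of that rule, of type $\kappa$ say, to a subset of $\Ty(\kappa)\times P$, $m\in P$, and $\theta$ is an atomic type over the type of $t$. For $\theta=(R_1,\dots,R_k,q)$, the \emph{call} $\langle F,\theta\rangle$ is the position $([x_i\mapsto R_i]_i,0,t_F,q)$, and $q$ is its \emph{state}.

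The game starts with the call $\langle S,q_I\rangle$. Suppose that $t=h\,t_1\cdots t_j$ with $h$ a symbol, and $\theta=(R_{j+1},\dots,R_k,q)$. Eve chooses sets $R_1,\dots,R_j$ for $t_1,\dots,t_j$; let $\theta'=(R_1,\dots,R_k,q)$. Adam then has two options.
\begin{itemize}
\item He picks $i\le j$ and $(\eta,m')\in R_i$. The play moves to $(\Gamma,\max(m,m'),t_i,\eta)$ with priority $m'$.
\item He checks the head. If $h$ is a variable, the play ends, and Eve wins iff $(\theta',m)\in\Gamma(h)$. If $h$ is a terminal, the play ends, and Eve wins iff $\{(i,p)\mid(p,\Omega(p))\in R_i\}$ satisfies $\delta(q,h)$. If $h$ is a non-terminal, the play moves to the call $\langle h,\theta'\rangle$ with priority $0$.
\end{itemize}
Eve wins an infinite play iff the largest recurring priority is even. At most $N$ rounds separate two successive calls.

Fix a certificate $\rho$. For $w$ below $v$, let $m(v,w)$ be the largest priority of a step between them. An \emph{argument} of $v$ is one of the occurrences $u_i$ in $t_v=h\,u_1\cdots u_k$. Steps copy and erase occurrences of subterms. A \emph{use} of an argument $\alpha$ of $v$ is a node $w$ below $v$ with $t_w=u\,s_1\cdots s_r$, where $u$ is a copy of $\alpha$. By induction on the type of $\alpha$, whose arity is $r$, define
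\[
R(\alpha)=\{(\theta_r(w),m(v,w))\mid w\text{ is a use of }\alpha\},\qquad
\theta_r(w)=(R(\alpha_1),\dots,R(\alpha_r),q_w),
\]
where $\alpha_1,\dots,\alpha_r$ are the last $r$ arguments of $w$. We write $\theta(w)$ when all arguments of $w$ are taken.

The head of a call node $w$ other than the root is a copy of an occurrence in a rule body, which was instantiated at a unique call node $v$ above $w$. We call $v$ the \emph{creator} of $w$. A \emph{chain} is a sequence of call nodes in which each is the creator of the next.

\begin{prop}\label{pr:game}
A player who has a certificate $\rho$ wins the typing game. The strategy associates with the successive calls of each play a chain $v_0,v_1,\dots$ in $\rho$ with the same states. If the player is Eve, the call at $v_i$ is $\langle F,\theta(v_i)\rangle$, where $F$ is the head of $t_{v_i}$, and from then on she plays only sets $R(\alpha)$ for arguments $\alpha$ of nodes below $v_i$.
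\end{prop}

\begin{proof}
The player keeps the position $(\Gamma,m,t,\theta)$ \emph{linked} to a pair $(v,w)$ of nodes. This means that $v$ is a call node with $t_v=F\,\bar u$, that $t$ is an occurrence in $t_F$, that $w$ lies below $v$ with $m=m(v,w)$, and that
\[
t_w=t[\bar u/\bar x]\,s_1\cdots s_r,
\]
where $t[\bar u/\bar x]$ is a copy of the instance of $t$ created at $v$. The initial position is linked to the root and its child. Let $t=h\,t_1\cdots t_j$, and let $\alpha_1,\dots,\alpha_j$ be the arguments of $w$ that are the instances of $t_1,\dots,t_j$. Three facts are immediate.
\begin{enumerate}
\item[(a)] If $w'$ is a use of $\alpha_i$, a move to $t_i$ with priority $m(w,w')$ gives a position linked to $(v,w')$.
\item[(b)] If $h$ is a non-terminal, then $v$ is the creator of $w$, and the next call is linked to $w$ and its child. We say that the call is made \emph{at} $w$.
\item[(c)] If $h=x_i$, then $w$ is a use of the $i$-th argument of $v$.
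\end{enumerate}
An infinite play whose links follow (a) and (b) cuts an infinite path of $\rho$ into finite non-empty segments, and its priorities are the maxima of the segments. It is therefore won by the holder of $\rho$. It remains to maintain the links and to win the finite plays.

\emph{Eve} maintains in addition that $\Gamma(x_i)=R(\alpha)$ for the $i$-th argument $\alpha$ of $v$, and that $\theta=\theta_r(w)$. She plays $R_i=R(\alpha_i)$, so that $\theta'=\theta_{j+r}(w)$. A pair picked by Adam comes from a use of $\alpha_i$, and (a) applies. If he checks a non-terminal, (b) applies. In both cases the invariant is preserved. If he checks a variable, Eve wins by (c). If he checks a terminal, the children of $w$ show that $(p,\Omega(p))\in R_i$ for all $(i,p)\in X_w$, and Eve wins.

For \emph{Adam} we define two notions by induction on types. A node $w$ \emph{refutes} $(R_1,\dots,R_r,q)$ if $q=q_w$ and $R_1,\dots,R_r$ hold at the last $r$ arguments of $w$, respectively. A set $R$ \emph{holds} at an argument $\alpha$ of $w$ if no use $w'$ of $\alpha$ refutes an $\eta$ with $(\eta,m(w,w'))\in R$. Adam maintains that $\Gamma(x_i)$ holds at the $i$-th argument of $v$, and that $w$ refutes $\theta$.

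If one of Eve's sets $R_i$ fails to hold at $\alpha_i$, he picks the offending pair and applies (a). Otherwise $w$ refutes $\theta'$, and he checks the head. For a non-terminal, (b) applies. In both cases the invariant is preserved. For a variable, (c) gives $(\theta',m)\notin\Gamma(h)$, so he wins. For a terminal, each $(i,p)\in X_w$ gives a use of the $i$-th argument that refutes $p$, so $(p,\Omega(p))\notin R_i$. The set tested by the game then misses $X_w$, and cannot satisfy $\delta(q,h)$.
\end{proof}

In particular, Eve wins the typing game if, and only if, $\A$ accepts $\sem\G$.

\section{Two Layers and the Complexity of Model Checking}\label{sec:two}

\subsection{Upper Bound}

Let $n\ge2$. The argument of~\cite{KO11} is that a disjunctive APT needs only polynomially many atomic types of order $1$. With two layers that is no longer so, since a conjunctive layer can constrain all arguments of a function at once. We show instead that each \emph{individual} argument of order $1$ needs only polynomially many types.

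Let $K=4N^5$. An atomic type $(R_1,\dots,R_k,q)$ is \emph{narrow} if all the $R_i$ are narrow. A set $R\subseteq\Ty(\kappa)\times P$ is \emph{narrow} if its atomic types are narrow and, in case $\kappa$ has order exactly $1$, $|R|\le K$. The \emph{narrow game} is the typing game restricted to narrow sets and types. Only Eve's moves are affected by the restriction.

\begin{lem}\label{le:count}
There are at most $\exp_{n-1}(\poly(N))$ calls $\langle F,\theta\rangle$ with $\theta$ narrow, and the narrow game can be solved in time $\exp_{n-1}(\poly(N))$.
\end{lem}

\begin{proof}
There are $2^{\poly(N)}$ sets at order $0$, and hence $2^{\poly(N)}$ atomic types over a type of order $1$. A narrow set at order $1$ lists at most $K$ pairs, so there are only $2^{\poly(N)}$ of these too. By induction, for $j\ge2$ there are $\exp_{j-1}(\poly(N))$ narrow atomic types and $\exp_j(\poly(N))$ narrow sets over a type of order $j$. Variables and arguments have order at most $n-1$, so the game has size $\exp_{n-1}(\poly(N))$. A parity game of size $s$ with at most $N$ priorities can be solved in time $s^{O(N)}$, which is within the bound as $n\ge2$.
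\end{proof}

\begin{lem}\label{le:width}
Let the last two layers of $\A$ be an existential layer $Q_\exists$ followed by a universal layer $Q_\forall$. Let $v$ be a node of a certificate for Eve with $q_v\in Q_\exists\cup Q_\forall$. Then $R(\alpha)$ is narrow for every argument $\alpha$ of $v$.
\end{lem}

\begin{proof}
The hypothesis is inherited by the nodes below $v$. So it suffices to prove $|R(\alpha)|\le K$ when $\alpha$ is a term $u$ of type $\ot^k\to\ot$ with $k\ge1$.

Let $w$ be a use of $\alpha$, with $t_w=u\,s_1\cdots s_k$. Call the uses of the arguments $s_1,\dots,s_k$ the \emph{exits} of $w$. They are pairwise incomparable, because the $s_i$ have type $\ot$. The type $\theta_k(w)$ records just $q_w$ and the triples $(i,q_e,m(w,e))$ for the exits $e$, where $e$ uses $s_i$. Let the \emph{interior} of $w$ consist of the nodes at or below $w$ that are not at or below an exit. In the interior, rewriting proceeds as it would with fresh constants in place of the $s_i$.

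Every copy of $\alpha$ in $t_w$, other than the one at the head, lies inside some $s_i$. So the interior of $w$ contains no other use of $\alpha$, and distinct uses of $\alpha$ have disjoint interiors.

The nodes at or below $v$ with state in $Q_\exists$ form a path, and each has at most one child. At most one of them, the \emph{turning node}, has its child in $Q_\forall$. There are three kinds of uses $w$.
\begin{itemize}
\item $q_w\in Q_\forall$. Below $w$ the certificate follows all atoms, so $\theta_k(w)$ is determined by $u$ and $q_w$. This gives at most $|Q|$ types.
\item $q_w\in Q_\exists$, and the interior avoids the turning node. Then the interior is a path and $w$ has at most one exit. This gives at most $|Q|(1+k|Q||P|)$ types.
\item The interior contains the turning node. By disjointness there is at most one such use.
\end{itemize}
Hence $|R(\alpha)|\le|P|\,\bigl(|Q|+|Q|(1+k|Q||P|)+1\bigr)\le K$.
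\end{proof}

\begin{thm}\label{th:two}
If $n\ge2$ and $\xi$ has at most two blocks, then $\mathrm{MC}_n(\xi)$ is in $(n-1)$-EXPTIME.
\end{thm}

\begin{proof}
We may assume $\xi=\exists\forall$. If $\A$ accepts, Eve's strategy from Proposition~\ref{pr:game} is a strategy in the narrow game, by Lemma~\ref{le:width}. If $\A$ rejects, Adam wins the typing game, and so also the narrow game. Now apply Lemma~\ref{le:count}.
\end{proof}

\subsection{Lower Bound}\label{sec:counters}

We use the standard higher-order counters~\cite{Jon01}; they will be needed again in Section~\ref{sec:three}. Let $n\ge2$ and $\mathbf B=\ot\to\ot\to\ot$. A closed term $\beta$ of type $\mathbf B$ \emph{denotes} $1$ if $\beta\,x\,y$ head-reduces to $x$, and $0$ if it head-reduces to $y$. The rule
\[
\nt{If}\,\beta\,\beta_1\,\beta_0\,x\,y\to\beta\,(\beta_1\,x\,y)\,(\beta_0\,x\,y)
\]
and the two constants define all Boolean connectives. We let $\land$ and $\lor$ evaluate their right operand only when needed. An equation $F\,\bar z=\beta$ at type $\mathbf B$ stands for the rule $F\,\bar z\,x\,y\to\beta\,x\,y$.

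Fix $\ell\ge1$ and put $T_j=\exp_{j+1}(\ell)$. For $0\le j\le n-2$, a \emph{counter of level $j$} denotes a number below $T_j$. At level $0$ it is a tuple of $\ell$ terms of type $\mathbf B$, passed as $\ell$ arguments, which denote the bits of the number. At level $j+1$ it is a term $z$ that takes a level-$j$ counter $p$ and returns the bit of the number at the position denoted by $p$. Counters of level $j$ have order $j+1$.

We need the largest number $\nt{Max}_j$, the test $\nt{Zero}_j$, and the operations $\nt{Pred}_j$ and $\nt{Succ}_j$ modulo $T_j$. At level $0$ they are given by Boolean formulas of size polynomial in $\ell$. At level $j+1$, with $\epsilon\in\{0,1\}$, put
\begin{align*}
\nt{Max}_{j+1}\,p&=1,\\
\nt{All}^\epsilon\,z\,p&=(z\,p\leftrightarrow\epsilon)\land\bigl(\nt{Zero}_j\,p\lor\nt{All}^\epsilon\,z\,(\nt{Pred}_j\,p)\bigr),\\
\nt{Zero}_{j+1}\,z&=\nt{All}^0\,z\,\nt{Max}_j,\\
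\nt{Pred}_{j+1}\,z\,p&=z\,p\oplus\bigl(\nt{Zero}_j\,p\lor\nt{All}^0\,z\,(\nt{Pred}_j\,p)\bigr),\\
\nt{Succ}_{j+1}\,z\,p&=z\,p\oplus\bigl(\nt{Zero}_j\,p\lor\nt{All}^1\,z\,(\nt{Pred}_j\,p)\bigr).
\end{align*}
By induction on $p$, the term $\nt{All}^\epsilon\,z\,p$ tests whether the bits $0,\dots,p$ of $z$ all equal $\epsilon$. So the operations are correct. The rules are safe, have order at most $n$, and have size polynomial in $\ell$. We omit the subscript at level $n-2$.

\begin{thm}\label{th:rice}
Let $n\ge1$, and let $\mathcal C$ be any set of trees such that $\sem{\G_1}\in\mathcal C$ and $\sem{\G_0}\notin\mathcal C$ for some order-$n$ schemes $\G_1,\G_0$. Then deciding $\sem\G\in\mathcal C$ for order-$n$ schemes $\G$ is $(n-1)$-EXPTIME hard. If $\G_0$ and $\G_1$ are safe, this holds for safe $\G$.
\end{thm}

\begin{proof}
It suffices to define a term $\beta$ of type $\mathbf B$ that denotes the answer to a given instance of a hard problem. We then take the start rule $S\to\beta\,S_1\,S_0$, where $S_i$ is the start symbol of $\G_i$.

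For $n=1$ we evaluate a monotone circuit. Each gate becomes a non-terminal, with rule $g\,x\,y\to g_1\,(g_2\,x\,y)\,y$ for a conjunction and $g\,x\,y\to g_1\,x\,(g_2\,x\,y)$ for a disjunction.

For $n\ge2$, take a deterministic Turing machine with time bound $\exp_{n-1}(\poly)$ and an input. Choose a polynomial $\ell$ such that $T_{n-2}$ exceeds the time and space used, and regard the tape as a cycle of length $T_{n-2}$. The content of a cell, including head and state, is a function $g$ of three cells at the previous time. We may assume that an accepting computation leaves a letter $\mathrm{acc}$ in cell $0$ forever, and that a rejecting one never writes it. Put
\begin{multline*}
\nt{Cell}_\gamma\,t\,p=\nt{If}\ (\nt{Zero}\,t)\ (\nt{Init}_\gamma\,p)\\
\Bigl(\bigvee_{g(\gamma_1,\gamma_2,\gamma_3)=\gamma}\nt{Cell}_{\gamma_1}\,t'\,(\nt{Pred}\,p)\land\nt{Cell}_{\gamma_2}\,t'\,p\land\nt{Cell}_{\gamma_3}\,t'\,(\nt{Succ}\,p)\Bigr),
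\end{multline*}
where $t'$ abbreviates $\nt{Pred}\,t$. Here $\nt{Init}_\gamma$ describes the initial tape, using the tests $\nt{Zero}\,(\nt{Pred}^i\,p)$ for $i$ up to the length of the input. By induction on $t$, this term says whether cell $p$ holds $\gamma$ at time $t$. Take $\beta=\nt{Cell}_{\mathrm{acc}}\,\nt{Max}\,(\nt{Succ}\,\nt{Max})$.
\end{proof}

A test of the root label is an APT of every prefix. So Theorems~\ref{th:two} and~\ref{th:rice} prove Theorem~\ref{th:main}(i), apart from the claim about a fixed scheme, which is treated in Section~\ref{sec:fixed}.

\section{More Layers and the Complexity of Model Checking}\label{sec:three}

In this section $n\ge2$.

\subsection{Upper Bound}

The upper bound in Theorem~\ref{th:main}(iii) is Ong's theorem~\cite{Ong06}. For (ii), we show that plays of the typing game can be cut short in the tame layers. Let $H=\exp_{n-1}(\poly(N))$ be the bound on the number of narrow calls from Lemma~\ref{le:count}. For $L\subseteq Q$, an \emph{$L$-path} is a sequence of steps all of whose states lie in $L$.

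\begin{lem}\label{le:pump}
Let $\A$ be any APT, and let $v_1,\dots,v_r$ be a chain in a certificate such that the path from $v_1$ to $v_r$ is an $L$-path. If $r>H$, there is an infinite $L$-path from $(t_{v_1},q_{v_1})$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the APT with states $L$, initial state $q_{v_1}$ and all priorities $0$, whose transition at $(q,f)$ is the disjunction of those atoms of $\delta(q,f)$ whose state is in $L$. Let $\G'$ be $\G$ with a new start rule $S'\to t_{v_1}$. Its value tree is a subtree of $\sem\G$, and $\mathcal D$ accepts it exactly when the required path exists. By Proposition~\ref{pr:game}, it suffices to show that Eve wins the typing game of $\G'$ and $\mathcal D$.

Let $\pi$ be the path that starts at $(S',q_{v_1})$, passes through $v_1$ and ends at $v_r$. It meets all conditions on a certificate for Eve, except that the call node $v_r$ has no child. Define $R(\cdot)$ and $\theta(\cdot)$ from $\pi$. Every use of an order-$1$ argument has at most one exit, so these types are narrow, by the second count in the proof of Lemma~\ref{le:width}. As $r>H$, there are $i<j$ such that $v_i$ and $v_j$ have the same head and $\theta(v_i)=\theta(v_j)$.

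Eve follows the strategy of Proposition~\ref{pr:game} on $\pi$, with one change: she treats a call at $v_j$ as a call at $v_i$, which is the same position. Then no position is ever linked to a pair with first component $v_j$. A call at $v_{k+1}$ is made only from a position linked to its creator $v_k$, so no call is made at any of $v_{j+1},\dots,v_r$. The missing child of $v_r$ is thus never needed, and Eve wins all finite plays. She wins the infinite plays because all priorities are $0$.
\end{proof}

\begin{thm}\label{th:space}
If all letters of $\xi$ outside the last two blocks are tame, then $\mathrm{MC}_n(\xi)$ is in $(n-1)$-EXPSPACE.
\end{thm}

\begin{proof}
After merging and dualizing, the last two layers are existential and universal, in this order, and the others are tame. Play the unrestricted typing game with two additional ways of ending.
\begin{enumerate}
\item[(1)] At a call $\langle F,\theta\rangle$ whose state is in the last two layers, Eve wins iff $\theta$ is narrow and she wins the narrow game from this call.
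\item[(2)] When $H+1$ calls have been made with states in one of the other layers, the owner of that layer wins.
\end{enumerate}
We claim that the holder of a certificate $\rho$ still wins, by the strategy of Proposition~\ref{pr:game}.

Consider (1). If the holder is Eve, then $\theta$ and all her later moves are narrow by Lemma~\ref{le:width}, so she wins the narrow game from the call. If it is Adam, his strategy goes on to win the unrestricted game, and hence the narrow game if $\theta$ is narrow.

Consider (2), for a layer $L$ owned by the opponent of the holder. Layers are never re-entered along a path of $\rho$, so the $H+1$ calls form a chain along an $L$-path. By Lemma~\ref{le:pump}, there is an infinite $L$-path from its first node. This path lies in $\rho$, because $\rho$ follows all atoms in $L$. As $L$ is tame, the path is won by the opponent, a contradiction. So (2) can only favour the holder, and the claim follows.

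Plays now have length $O(N^2H)$. For $\kappa$ of order at most $n-1$ we have $|\Ty(\kappa)|\le\exp_{n-1}(\poly(N))$, so a position or a move can be written with $\exp_{n-1}(\poly(N))$ bits. With Lemma~\ref{le:count}, the winner can be found in alternating time $\exp_{n-1}(\poly(N))$, and hence in $(n-1)$-EXPSPACE~\cite{CKS81}.
\end{proof}

\subsection{Lower Bound}\label{sec:hard}

We use the terminals $\br$ of arity $2$, $\ta$ and $\tb$ of arity $1$, and $\tc$ and $\td$ of arity $0$, and three kinds of trees.
\begin{itemize}
\item A \emph{clause} is a finite tree over $\br,\tc,\td$. It is true if it contains $\tc$.
\item A \emph{CNF} is a finite tree built with $\br$ from $\tc$ and from trees $\tb(U)$, where $U$ is a clause. It is true if all these clauses are true.
\item A \emph{search tree} is a possibly infinite tree built with $\br$ from $\td$ and from trees $\ta(\Phi)$, where $\Phi$ is a CNF. It is \emph{successful} if one of these CNFs is true.
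\end{itemize}
Let $\A_3$ have the layers $\{q_1\},\{q_2\},\{q_3\}$, the initial state $q_1$, and the transitions
\begin{gather*}
\delta(q_i,\br)=(1,q_i)\lor(2,q_i)\quad(i=1,3),\qquad\delta(q_2,\br)=(1,q_2)\land(2,q_2),\\
\delta(q_1,\ta)=(1,q_2),\qquad\delta(q_2,\tb)=(1,q_3),\qquad\delta(q_2,\tc)=\delta(q_3,\tc)=\mathsf t.
\end{gather*}
All other transitions are $\mathsf f$. If $\Omega(q_1)$ is odd, $\A_3$ accepts a search tree just if it is successful. On finite search trees this holds for all choices of priorities.

Our aim is to simulate an alternating machine with a tape of length $\exp_{n-1}(\ell)$. The tape will be stored in terms of order $n-1$, which the scheme can build but cannot branch on. The scheme will therefore guess what it reads, and append to an accumulator a CNF that is true only if the guess was right. Universal moves of the machine will be explored one after another along a single branch.

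\subsubsection*{Assertions}

Let $\mathbf A=(\ot\to\ot)\to\ot\to\ot$, and let $k$ and $y$ be fresh terminals of arities $1$ and $0$. A closed term $e$ of type $\mathbf A$ is an \emph{assertion} if $e\,k\,y$ generates a tree built with $\br$ from $\td$ and from trees $k(\Phi)$. Each $\Phi$ must be a CNF, except that one leaf outside its clauses is $y$ instead of $\tc$. The assertion is \emph{true} if some such $\Phi$ has only true clauses, and \emph{finite} if the tree is finite. Thus $e\,\ta\,\tc$ generates a search tree, which is successful just if $e$ is true.

We write definitions $F\,\bar x=e$ at type $\mathbf A$, where all parameters $\bar x$ have order at least $1$. Each subexpression of $e$ is compiled into its own non-terminal $E$, with $F$ for $e$ itself. The rule is $E\,\bar x\,k\,y\to r$, where $k$ and $y$ are now variables and $r$ is as follows.
\[
\begin{array}{l|l}
\text{expression}&r\\\hline
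\true&k\,y\\
\false&\td\\
e_1\lor e_2&\br\,(E_1\,\bar x\,k\,y)\,(E_2\,\bar x\,k\,y)\\
e_1\land e_2&E_1\,\bar x\,(E_2\,\bar x\,k)\,y\\
\ite{\beta}{e_1}{e_2}&\beta\,(E_1\,\bar x\,k\,y)\,(E_2\,\bar x\,k\,y)\\
\text{an applicative term }t\text{ of type }\mathbf A&t\,k\,y
\end{array}
\]
Here $\beta$ has type $\mathbf B$. These constructs preserve assertions and finiteness, and have their usual truth tables. The only case that needs a check is conjunction. Its tree arises from that of $e_1$ by replacing each $k(\Phi_1)$ with the tree of $e_2$, in which $\Phi_1$ is substituted for $y$. The resulting CNFs are the trees $\Phi_2[\Phi_1/y]$, and such a tree is true just if $\Phi_1$ and $\Phi_2$ both are.

\subsubsection*{Sets}

For $0\le j\le n-2$ we represent subsets of $\{0,\dots,T_j-1\}$ by terms of a type $\mathbf M_j$ of order $j+1$, where
\[
\mathbf M_0=\ot^{2\ell}\to\ot,\qquad\mathbf M_{j+1}=\mathbf M_j\to\mathbf M_j\to\mathbf A.
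\]
At level $0$, name the arguments $x_{1,0},x_{1,1},\dots,x_{\ell,0},x_{\ell,1}$. The \emph{code} of a number $z<T_0$ sets $x_{i,\epsilon}$ to $\tc$ if the $i$-th bit of $z$ is $\epsilon$, and to $\td$ otherwise. A closed term $s$ \emph{denotes} $X$ if, applied to the code of any $z$, it generates a CNF that is true just if $z\in X$.

At level $j+1$, a \emph{code} of $z<T_{j+1}$ is a pair $(u_0,u_1)$ of terms of type $\mathbf M_j$ in which $u_\epsilon$ denotes the set of positions where $z$ has the bit $\epsilon$. A closed term $s$ \emph{denotes} $X$ if, for every code of any $z$, the term $s\,u_0\,u_1$ is a finite assertion that is true just if $z\in X$.

\begin{lem}\label{le:sets}
For $j\le n-2$ there are non-terminals $\nt{Full}_j$, $\nt{Empty}_j$, $\nt{Del}_j$ and $\nt{In}_j$, with rules of order at most $n$ and size polynomial in $\ell$, such that the first two denote the full and the empty set, and the following holds. If $s$ denotes $X$ and $z$ is a level-$j$ counter, then $\nt{Del}_j\,s\,z$ denotes $X\setminus\{z\}$, and $\nt{In}_j\,s\,z$ is a finite assertion that is true just if $z\in X$.
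\end{lem}

\begin{proof}
Write $\br(t_1,\dots,t_\ell)$ for a tree of $\br$ nodes with leaves $t_1,\dots,t_\ell$. At level $0$, where $z=z_1\cdots z_\ell$, take
\begin{align*}
\nt{Full}_0\,\bar x&\to\tc,\qquad\qquad\nt{Empty}_0\,\bar x\to\tb\,\td,\\
\nt{Del}_0\,s\,z\,\bar x&\to\br\,(s\,\bar x)\,\bigl(\tb\,(\br(z_1\,x_{1,0}\,x_{1,1},\ \dots,\ z_\ell\,x_{\ell,0}\,x_{\ell,1}))\bigr),\\
\nt{In}_0\,s\,z\,k\,y&\to k\,\bigl(\br\,y\,(s\,(z_1\,\td\,\tc)\,(z_1\,\tc\,\td)\cdots(z_\ell\,\td\,\tc)\,(z_\ell\,\tc\,\td))\bigr).
\end{align*}
The clause added by $\nt{Del}_0$ is true just if the number coded by $\bar x$ differs from $z$ in some bit. The rule for $\nt{In}_0$ applies $s$ to the code of $z$ and appends the resulting CNF.

At level $j+1$, take $\nt{Full}_{j+1}\,u_0\,u_1=\true$ and $\nt{Empty}_{j+1}\,u_0\,u_1=\false$, and
\begin{align*}
\nt{Del}_{j+1}\,s\,z\,u_0\,u_1&=s\,u_0\,u_1\land\nt{Diff}\,z\,u_0\,u_1\,\nt{Max}_j,\\
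\nt{Diff}\,z\,u_0\,u_1\,p&=(\ite{z\,p}{\nt{In}_j\,u_0\,p}{\nt{In}_j\,u_1\,p})\\
&\quad\lor(\ite{\nt{Zero}_j\,p}{\false}{\nt{Diff}\,z\,u_0\,u_1\,(\nt{Pred}_j\,p)}),\\
\nt{In}_{j+1}\,s\,z&=\nt{Enc}\,s\,z\,\nt{Full}_j\,\nt{Full}_j\,\nt{Max}_j,\\
\nt{Enc}\,s\,z\,u_0\,u_1\,p&=\mathbf{if}\ z\,p\ \mathbf{then}\ \nt{Next}\,s\,z\,(\nt{Del}_j\,u_0\,p)\,u_1\,p\\
&\qquad\qquad\mathbf{else}\ \nt{Next}\,s\,z\,u_0\,(\nt{Del}_j\,u_1\,p)\,p,\\
\nt{Next}\,s\,z\,u_0\,u_1\,p&=\ite{\nt{Zero}_j\,p}{s\,u_0\,u_1}{\nt{Enc}\,s\,z\,u_0\,u_1\,(\nt{Pred}_j\,p)}.
\end{align*}
By induction on $p$, the term $\nt{Diff}\,z\,u_0\,u_1\,p$ is a finite assertion, true just if the number coded by $(u_0,u_1)$ differs from $z$ at some position up to $p$. The loop through $\nt{Enc}$ and $\nt{Next}$ visits every position once, and deletes it from the component to which it does not belong. So it ends by applying $s$ to a code of $z$. All parameters have order at most $j+2\le n-1$.
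\end{proof}

\subsubsection*{The Simulation}

Let $T=T_{n-2}=\exp_{n-1}(\ell)$. We use alternating machines with a circular tape on which the head moves in one direction. Such a machine has existential and universal states, an alphabet $\Lambda$ with a blank $\square$, and sets $\Delta(q,\beta)$ of pairs of a state and a letter. A configuration is a triple $(q,\beta,\gamma_{T-1}\cdots\gamma_0)$, where $\beta$ is the scanned letter. Each $(q',\gamma)\in\Delta(q,\beta)$ gives a successor $(q',\gamma_0,\gamma\,\gamma_{T-1}\cdots\gamma_1)$. The machine accepts if $(q_0,\square,\square^T)$ has a finite accepting computation tree, whose leaves are universal configurations without successors.

One revolution of the tape simulates one step of an ordinary alternating Turing machine: the head position and the end of the tape are marked, and a bounded number of letters is held back in the control. The first revolution writes the input, which is stored in the control. By~\cite{CKS81}, alternating space $\exp_{n-1}(\poly)$ is $n$-EXPTIME, and alternating time $\exp_{n-1}(\poly)$ is $(n-1)$-EXPSPACE. So acceptance, given the machine and $\ell$ in unary, is $n$-EXPTIME hard. Acceptance by a computation tree of height less than $T^2-1$ is $(n-1)$-EXPSPACE hard, and we may assume here that all computations are that short.

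A tape is represented by a tuple $\bar s=(s_\gamma)_{\gamma\in\Lambda}$ of level-$(n-2)$ sets, where $s_\gamma$ denotes $\{z\mid\gamma_z=\gamma\}$. Define
\begin{align*}
\nt{Run}_{q,\beta}\,\bar s&=\false\lor\bigodot_{(q',\gamma)\in\Delta(q,\beta)}\nt{Shift}_{q',\gamma}\,\bar s\ \overline{\nt{Full}}\ \nt{Max},\\
\nt{Shift}_{q,\gamma}\,\bar s\,\bar r\,z&=\bigvee_{\beta\in\Lambda}\Bigl(\nt{In}\,s_\beta\,z\land\bigl(\ite{\nt{Zero}\,z}{\nt{Run}_{q,\beta}\,\bar r'}{\nt{Shift}_{q,\beta}\,\bar s\,\bar r'\,(\nt{Pred}\,z)}\bigr)\Bigr).
\end{align*}
Here $\bigodot$ is $\bigvee$ if $q$ is existential and $\bigwedge$ if it is universal. The tuple $\bar r'$ has $r'_\gamma=r_\gamma$, and $r'_{\gamma'}=\nt{Del}\,r_{\gamma'}\,z$ for $\gamma'\ne\gamma$. The start rule is $S\to\nt{Run}_{q_0,\square}\,\bar s_0\,\ta\,\tc$, where $\bar s_0$ has $\nt{Full}$ at $\square$ and $\nt{Empty}$ elsewhere.

In words, $\nt{Shift}$ writes $\gamma$ into cell $z$ of the new tape, guesses the letter $\beta$ in cell $z$ of the old tape, and carries $\beta$ to the next cell. Whatever the guesses, the tuple passed to $\nt{Run}$ represents some tape. Exactly one sequence of guesses makes all the assertions $\nt{In}\,s_\beta\,z$ true, and it produces the successor configuration.

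Let $\nt{Run}^0=\false$, and let $\nt{Run}^{h+1}$ be defined like $\nt{Run}$ but with $\nt{Run}^h$ for the recursive calls. By induction on $h$ and Lemma~\ref{le:sets}, $\nt{Run}^h_{q,\beta}\,\bar s$ is a finite assertion, and it is true just if the configuration has an accepting computation tree of height less than $h$.

Every call of $\nt{Run}$ begins by producing $\br$. Hence the tree obtained from $\nt{Run}^h$ results from the value tree by replacing with $\td$ some subtrees that are rooted at depth at least $h$ and outside all CNFs. It follows that the value tree is a search tree without $\bot$, and that its CNFs are exactly those occurring for some $h$. So it is successful just if the machine accepts.

For the time-bounded problem, give $\nt{Run}$ and $\nt{Shift}$ one more parameter $t$, a level-$(n-2)$ counter built with $2\ell$ in place of $\ell$. Its range is at least $T^2$, and it starts at its maximum. Let $\nt{Run}$ be $\false$ when $t$ is zero, and otherwise pass on the predecessor of $t$. This implements $\nt{Run}^h$ for some $h\ge T^2-1$, so the value tree is finite.

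Both schemes have order $n$ and are computable in polynomial time. They are also safe. Parameters are listed in non-increasing order. The arguments of positive order are variables, constants, Booleans and continuations $E_2\,\bar x\,k$, or else counters and sets built from variables of their own order. The Booleans and continuations have order $1$ and contain no variable of order $0$. We have proved:

\begin{thm}\label{th:hard}
Let $n\ge2$. Given a safe order-$n$ scheme that generates a search tree, it is $n$-EXPTIME hard to decide whether the tree is successful. If the tree is promised to be finite, the problem is $(n-1)$-EXPSPACE hard.
\end{thm}

A prefix with at least three blocks has, up to duality and superscripts, the subsequence $\exists\forall\exists$. In case (iii) of Theorem~\ref{th:main}, we can choose its first letter not to be tame, so that $q_1$ may have an odd priority. Thus $\A_3$ gives the lower bounds in (ii) and (iii). Giving all its states priority $1$ and dualizing, we also obtain:

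\begin{cor}
There is a trivial APT with three states and prefix $\forall^\nu\exists^\nu\forall^\nu$ whose acceptance problem for order-$n$ schemes is $n$-EXPTIME complete for every $n\ge2$.
\end{cor}

\subsection{Lower Bounds in the Size of the APT}\label{sec:fixed}

The remaining claim of Theorem~\ref{th:main} for $n\ge2$ follows from the next lemma. It uses the universal PDA of~\cite[Section~4.2]{KO11}.

\begin{lem}
There is an order-$n$ scheme $\mathcal U$ with the following property. From a safe order-$n$ scheme $\G$ and an APT $\A$ of prefix $\xi$, one can compute in polynomial time an APT of prefix $\xi$ that accepts $\sem{\mathcal U}$ just if $\A$ accepts $\sem\G$.
\end{lem}

\begin{proof}
Translate $\G$ into an order-$n$ PDA $\mathcal M$, and encode its stack symbols over a fixed alphabet. Let $\mathcal U$ generate the tree of all sequences of order-$n$ stack operations over this alphabet, the identity included. Each node is labelled by the current top symbol and has one child for each operation. An undefined pop leads to a dummy leaf; a PDA can keep track of which pops are defined. So this tree is generated by a fixed order-$n$ PDA, and hence by a scheme.

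The new APT has states $(q,p)$, with $q$ a state of $\A$ and $p$ a state of $\mathcal M$, and inherits layers and priorities from $q$. When $\mathcal M$ performs a stack operation, the APT moves to the corresponding child and updates $p$. When $\mathcal M$ outputs $f$ with successor states $p_1,\dots,p_k$, the APT takes the transition $\delta(q,f)$, with each atom $(i,q')$ replaced by a move to the identity child in state $(q',p_i)$. As $\sem\G$ has no $\bot$, only finitely many stack operations separate two outputs. Acceptance is therefore preserved.
\end{proof}

\section{Applications to EF and to Finite Trees}\label{sec:app}

The logic EF is the fragment of CTL with Boolean connectives and the modalities $\mathsf{EX}$ and $\EF$; as usual $\AG=\lnot\EF\lnot$.

\begin{thm}
Let $n\ge2$. EF model checking is $n$-EXPTIME complete for order-$n$ recursion schemes, order-$n$ pushdown systems and order-$n$ collapsible pushdown systems. Hardness holds for the fixed formula $\EF(\ta\land\AG(\tb\to\EF\,\tc))$.
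\end{thm}

\begin{proof}
The upper bounds are those for the modal $\mu$-calculus~\cite{Ong06,HMOS08}. The formula holds in a search tree just if the tree is successful, so Theorem~\ref{th:hard} gives hardness for safe schemes. Translate such a scheme into an order-$n$ PDA, and label a configuration by the terminal that it outputs, if any. The configuration graph unfolds to the value tree with finite unlabelled paths inserted. These do not affect the truth of the formula.
\end{proof}

\begin{thm}
For $n\ge1$, deciding whether the value tree of an order-$n$ scheme is finite is $(n-1)$-EXPTIME complete. For $n\ge2$, the acceptance problem for arbitrary APT and order-$n$ schemes with finite value trees is $(n-1)$-EXPSPACE complete.
\end{thm}

\begin{proof}
Finiteness is expressed by a one-state APT of prefix $\forall^\mu$, which gives the upper bound, already known from~\cite{KO11}. Theorem~\ref{th:rice} gives the lower bound.

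If the value tree is finite, there is no infinite $Q$-path. By Lemma~\ref{le:pump}, every chain in a certificate then has at most $H$ nodes. So the winner of the typing game wins within $H$ calls, and the game can be solved in alternating time $\exp_{n-1}(\poly(N))$, as in Theorem~\ref{th:space}. Hardness is the second part of Theorem~\ref{th:hard}.
\end{proof}

\section{Related Work}\label{sec:rel}

The closest work is that of Kobayashi and Ong~\cite{KO11}. Our proof of Theorem~\ref{th:two} follows their plan of restricting the type system of~\cite{KO09} at order $1$. The difference is that we bound the size of intersections and leave their members unrestricted. The two strategies in Proposition~\ref{pr:game} follow the completeness proof of~\cite{KO09} and the Krivine machine analysis of Salvati and Walukiewicz~\cite{SW14}.

Clairambault et al.~\cite{CGM18} lower the complexity by means of linear types, with automata whose behaviour is constrained at linear arguments. In Theorem~\ref{th:two} the scheme is arbitrary, and the conjunctive layer may visit any argument any number of times. Parys~\cite{Par17} proved $(n-1)$-EXPTIME completeness of the diagonal problem for schemes that recognize words.

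Bruse~\cite{Bru25} combines a related notion of bounded alternation with tail recursion, and obtains $(n-1)$-EXPSPACE completeness. Theorem~\ref{th:hard} shows that a bound on alternation does not give this saving by itself. Theorem~\ref{th:main} says exactly for which prefixes a saving is available without restricting the scheme, assuming that the classes involved differ.

Earlier $n$-EXPTIME lower bounds~\cite{Eng91,CW07,KO11} let the two players alternate without limit. The EF lower bound of Hague and To~\cite{HT10} is $(n-1)$-EXPSPACE. Comparing addresses by a universal choice of a cell and an existential choice of a bit is a familiar device, used for instance in~\cite{CW07}. The new point in Section~\ref{sec:hard} is that all comparisons, at all orders, are postponed and collected into one CNF. The counters and the tableau in Theorem~\ref{th:rice} are standard~\cite{Jon01}.

At order $1$, our arguments adapt those for EF on pushdown systems~\cite{BEM97,Wal00}. The appearance of PSPACE and of the polynomial hierarchy parallels results on alternation-bounded auxiliary pushdown automata~\cite{LSL84,JK89}. We include this case to complete the classification.

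\section{Conclusion}\label{sec:conc}

We have determined the complexity of model checking order-$n$ recursion schemes for every prefix class of APT and every $n\ge1$. From order $2$ on, one alternation costs no more than reachability, and two can cost as much as the full modal $\mu$-calculus.

The classification concerns classes of automata. For an individual regular tree language, Theorem~\ref{th:main} gives an upper bound and Theorem~\ref{th:rice} a lower bound. They match for every non-trivial language of an APT with at most two blocks when $n\ge2$, but we have no classification of all regular languages. We have also not determined the complexity of EF on a fixed higher-order pushdown system.

\appendix
\section{Recursion Schemes of Order One}

We prove parts (iv)--(vi) of Theorem~\ref{th:main}.

\subsubsection*{Upper Bounds}

Merge each block into one layer. Put a fresh unary terminal on top of every rule body, and let the automaton pass over it without changing state. The answer is unchanged, and now no term generates $\bot$.

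Let $t$ be a subterm of type $\ot$ in the rule for $F\,\bar x$, and let $\bar X$ be a tuple of sets of states. Write $W(t,\bar X,q)$ if $\A$ accepts the tree of $t$ from $q$, where a leaf $x_j$ is accepted exactly from the states in $X_j$. This predicate is monotone in $\bar X$, and the problem is to decide it for $t_S$ and $q_I$. We decide it for $q$ in a layer $L$, with an oracle for the later layers. By duality we may assume that $L$ is existential.

Write $\nt{Exit}(G,q,j,p)$ if there is an $L$-path from $(G\,\bar x,q)$ to $(x_j,p)$. Write $\nt{Inf}(G,q)$ if there is an infinite $L$-path from $(G\,\bar x,q)$ that Eve wins. These are reachability and B\"uchi emptiness questions for a pushdown system (try each even priority as the largest recurring one), so they are decidable in polynomial time~\cite{BEM97}. Consider the following nondeterministic procedure on $(t,\bar X,q)$.
\begin{itemize}
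\item If $t=x_j$, accept iff $q\in X_j$.
\item If $t=f\,t_1\cdots t_k$, accept if $\delta(q,f)=\mathsf t$. Otherwise guess an atom $(j,p)$ of $\delta(q,f)$. Continue with $(t_j,\bar X,p)$ if $p\in L$, and return the oracle's answer for this triple if not.
\item If $t=G\,t_1\cdots t_k$, do one of three things. Accept if $\nt{Inf}(G,q)$. Or guess $j,p$ with $\nt{Exit}(G,q,j,p)$ and continue with $(t_j,\bar X,p)$. Or \emph{descend} to $(t_G,\bar Y,q)$, where $Y_j$ is the set of states $p$ of later layers with $W(t_j,\bar X,p)$.
\end{itemize}
Each move is sound, by substitution and monotonicity. For completeness, follow the $L$-path that Eve takes in an accepting run. At $G\,t_1\cdots t_k$ it either reaches some $t_j$ within $L$, or stays forever in the part generated by $G$, or ends in that part. These cases match the three options. A finite path gets shorter at each move. An infinite path never requires a descent, so the term shrinks until the first option applies.

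The procedure uses polynomial space. By induction over the layers, $\mathrm{MC}_1(\xi)$ is in PSPACE. In the last layer every $Y_j$ is empty, so only polynomially many triples are reachable, and the problem is in P.

Suppose now that $L$ is tame. If a computation descends twice with the same pair $(G,q)$, the $L$-path between the two descents can be repeated forever. Then $\nt{Inf}(G,q)$ holds, and the procedure could have accepted at the first of them. So $N^2$ descents suffice, and the procedure runs in nondeterministic polynomial time. Each tame layer thus adds one level of the polynomial hierarchy, which gives the upper bound in (v).

\subsubsection*{Lower Bounds}

Part (iv) follows from Theorem~\ref{th:rice}. For the other parts, take an automaton with one state per layer. It reads $\br$ according to the quantifier of the layer, moves to the next layer at $\ta$, accepts $\tc$ and rejects $\td$.

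For (v), assume by duality that the last layer is universal. Take a quantified Boolean formula with variables $v_1,\dots,v_r$ in $b-1$ blocks, the last one existential, and a matrix in conjunctive normal form. The non-terminals $F_1,\dots,F_{r+1}$ have one parameter for each clause. For $i\le r$, the rule is
\[
F_i\,\bar x\to\br\,(F_{i+1}\,\bar x^0)\,(F_{i+1}\,\bar x^1),
\]
where $\bar x^\epsilon$ replaces by $\tc$ the parameters of the clauses satisfied by $v_i=\epsilon$. If $v_i$ ends a block, each of the two calls is placed under $\ta$. The body of $F_{r+1}$ is $\br(\bar x)$, and $S\to F_1\,\td\cdots\td$. The tree is finite, and it is accepted just if the formula is true.

For (vi), by duality it suffices to treat an existential layer of odd priority followed by a universal layer. We reduce from the non-emptiness of an intersection of deterministic finite automata over $\{0,1\}$, which is PSPACE complete~\cite{Koz77}. Let $F$ have a parameter $x_s$ for each state $s$ of each automaton, and let $s_1,\dots,s_r$ be the initial states. Take
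\[
F\,\bar x\to\br\ \bigl(\ta\,(\br(x_{s_1},\dots,x_{s_r}))\bigr)\ \bigl(\br\ (F\,(x_{s\cdot0})_s)\ (F\,(x_{s\cdot1})_s)\bigr),
\]
and start with $x_s=\tc$ for final states and $x_s=\td$ for the others. After Eve has chosen the letters of a word, from last to first, $x_s$ is $\tc$ just if the word is accepted from $s$. So the tree is accepted just if the intersection is non-empty. All schemes used here have order $1$ and only ground arguments, so they are safe. \qed

\end{document}
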